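\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\CZFP}{\mathrm{CZF}_{\mathcal{P}}}
\newcommand{\IKP}{\mathrm{IKP}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\HH}{\mathrm{H}}

\title{Refuting Exponentiation in the Constructible Universe by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

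\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Matthews and Rathjen that Constructive
Zermelo-Fraenkel set theory with Power Set does not prove Exponentiation relativised
to $\LL$. We interpret the theory using families of sets whose ranks have a countable
bound. If $\VV=\LL$, the constructible universe of this interpretation behaves exactly
like the hereditarily countable sets, so Exponentiation fails there by Cantor's theorem.
\end{abstract}

\section{Introduction}

Much of the usefulness of G\"odel's \emph{Constructible Universe}, $\LL$, comes from the
fact that it inherits the axioms of the universe around it. Lubarsky \cite{Lub} showed
that this remains so over Intuitionistic Zermelo-Fraenkel set theory. For
\emph{Constructive Zermelo-Fraenkel} set theory, $\CZF$, it does not, even in the
extension $\CZFP$ by the Power Set axiom. Writing $\Exp$ for the Axiom of
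Exponentiation, we have the following result, which is Theorem 7.12 of \cite{MR}.

\begin{mainthm}[Matthews and Rathjen]
$\CZFP\nvdash\Exp^{\LL}$. Consequently, $\CZFP\nvdash(\CZF)^{\LL}$.
\end{mainthm}

\noindent The classical precursor is due to Mathias \cite[6.47]{Mat}, who showed that
Power Kripke-Platek set theory does not prove Power Set in $\LL$. More recently, Wang
\cite{Wang} has shown that $\CZF+\VV=\LL$ is nevertheless equiconsistent with $\CZF$.

The proof in \cite{MR}, the only earlier one known to us, has four ingredients:
\begin{enumerate}\setlength\itemsep{0pt}
\item realizability with truth, based on recursion in the power set operation \cite{Rat};
\item a partial conservativity theorem for $\CZFP$ over intuitionistic Power
Kripke-Platek set theory \cite{Rat};
\item the ordinal analysis of the latter theory \cite{CR};
\item a theorem of Leeds and Putnam on gap ordinals.
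\end{enumerate}
In this paper we shall replace all four by one elementary model. A set in the model is a
family $\langle a(i)\mid i\in I\rangle$ of ordinary sets whose ranks are bounded by a
single countable ordinal. Existential statements must be witnessed by such families.
This uniformity gives Strong Collection. Countably many countable bounds can be merged,
and this gives Set Induction. Finally, a family is constructible in the model only if all
its values appear by one countable stage of $\LL$. It then has only countably many
values, and this is what refutes Exponentiation.

The style of interpretation is not new. It is a case of Kripke-Joyal semantics
\cite[VI.7]{MM}, and is a concrete variant of the interpretations of set theory in a
topos due to Hayashi \cite{Hay}, to Awodey, Butz, Simpson and Streicher \cite{ABSS} and
to Shulman \cite{Shu}. In particular, the observation that such interpretations validate
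Collection belongs to that work; see \cite{ABSS,Shu}. Our contribution is to apply the
method to $\VV_{\omega_1}$ and to compute the resulting $\LL$. We prove everything that
we need about the interpretation. Beyond textbook facts about the axioms and the
definition of $\LL$, the only results we import are G\"odel's theorem that $\LL$ satisfies
$\mathrm{ZFC}+\VV=\LL$ and L\'evy's absoluteness lemma.

\section{Preliminaries}

Formulae are built from $\in$, $=$ and $\bot$ using $\wedge,\vee,\rightarrow,\forall$ and
$\exists$. Negation and bounded quantifiers are the usual abbreviations, and a formula is
$\Sigma_0$ if all its quantifiers are bounded.

\begin{defn}
$\CZFP$ is the intuitionistic theory with the axioms of Extensionality, Empty Set,
Pairing, Unions, Power Set, Strong Infinity (there is a least inductive set) and
$\Sigma_0$-Separation, together with the following schemes, in which $\varphi$ is
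arbitrary and may have parameters.

\smallskip\noindent (Set Induction).
$\forall x\,\big(\forall y\in x\,\varphi(y)\rightarrow\varphi(x)\big)\rightarrow\forall x\,\varphi(x)$.

\smallskip\noindent (Strong Collection).
\[
\forall x\in a\,\exists y\,\varphi(x,y)\rightarrow\exists b\,\big(\forall x\in a\,\exists y\in b\,
\varphi(x,y)\wedge\forall y\in b\,\exists x\in a\,\varphi(x,y)\big).
\]
\end{defn}

\noindent The $\Sigma_0$-Collection scheme, also listed in \cite{MR}, is immediate from
Strong Collection. $\CZF$ has Subset Collection in place of Power Set, and it proves
\cite[5.1.2]{AR}
\[
\Exp\;\equiv\;\forall a\,\forall b\,\exists c\,\forall f\,
(f\in c\leftrightarrow f\text{ is a function from }a\text{ to }b).
\]

The hierarchy $\LL_\alpha=\bigcup_{\beta\in\alpha}\mathrm{def}(\LL_\beta)$ is defined by
$\Sigma$-recursion. So, up to equivalence in intuitionistic Kripke-Platek set theory,
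``$\alpha$ is an ordinal and $y=\LL_\alpha$'' has the form $\exists w\,\delta(\alpha,y,w)$
with $\delta$ a $\Sigma_0$-formula, and $x\in\LL$ stands for
\begin{equation}\label{eq:L}
\exists\alpha\,\exists y\,\exists w\,\big(\delta(\alpha,y,w)\wedge x\in y\big).
\end{equation}
We obtain $\varphi^{\LL}$ from $\varphi$ by restricting every quantifier to this class.

Our metatheory is $\mathrm{ZFC}$, with $\VV=\LL$ added where indicated. Put
\[
\MM=\VV_{\omega_1},\qquad \HH=\{x\mid x\text{ is hereditarily countable}\}.
\]
These sets are transitive, so $\Sigma_0$-formulae are absolute for them, and
$\HH\subseteq\MM$. If $\alpha<\omega_1$ then $\LL_\alpha$ is a countable subset of $\HH$.
(This is equally true of the hierarchies defined from fundamental operations in
\cite{MR}, and the proof applies to them unchanged.)

\begin{lemma}[L\'evy \cite{Levy}]\label{lem:levy}
If $\theta$ is $\Sigma_0$, $u\in\HH$ and $\exists\vec{x}\,\theta(\vec{x},u)$ is true, then
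$\theta(\vec{v},u)$ is true for some $\vec{v}$ in $\HH$.
\end{lemma}

\section{Forcing with Bounded Families}

\begin{defn}
A \emph{condition} is any set $I\in\MM$. A \emph{name over $I$} is a function
$a\colon I\to\VV_\alpha$ for some $\alpha<\omega_1$. A \emph{formula over $I$} is a
formula with names over $I$ as parameters.
\end{defn}

\noindent The letters $I,J,K$ will always denote conditions. Given a function
$p\colon J\to I$ and a formula $\varphi$ over $I$, let $\varphi_p$ be the formula over $J$
in which each name $a$ is replaced by the composite $ap$. We omit $p$ from the notation
when it is an inclusion $J\subseteq I$.

\begin{defn}
For sentences over $I$, define by recursion:
\begin{align*}
I&\Vdash a\in b&&\text{iff}\quad a(i)\in b(i)\text{ for all }i\in I,\\
I&\Vdash a=b&&\text{iff}\quad a(i)=b(i)\text{ for all }i\in I,\\
I&\Vdash\bot&&\text{iff}\quad I=\emptyset,\\
I&\Vdash\varphi\wedge\psi&&\text{iff}\quad I\Vdash\varphi\text{ and }I\Vdash\psi,\\
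I&\Vdash\varphi\vee\psi&&\text{iff}\quad I=J\cup K\text{ for some }J\Vdash\varphi\text{ and }K\Vdash\psi,\\
I&\Vdash\varphi\rightarrow\psi&&\text{iff}\quad\text{for all }p\colon J\to I,\text{ if }J\Vdash\varphi_p\text{ then }J\Vdash\psi_p,\\
I&\Vdash\exists x\,\varphi(x)&&\text{iff}\quad I\Vdash\varphi(b)\text{ for some name }b\text{ over }I,\\
I&\Vdash\forall x\,\varphi(x)&&\text{iff}\quad J\Vdash\varphi_p(b)\text{ for all }p\colon J\to I\text{ and all names }b\text{ over }J.
\end{align*}
A sentence is \emph{forced} if it is forced by the condition $1=\{0\}$.
\end{defn}

\noindent Since maps compose, the clauses for $\forall$ and $\rightarrow$ combine as
follows. We use this for all restricted universal quantifiers.
\begin{equation}\label{eq:all}
\begin{split}
I\Vdash\forall x\,(\psi(x)\rightarrow\varphi(x))\quad\text{iff}\quad
&\text{for all }p\colon J\to I\text{ and all names }b\text{ over }J,\\
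&\text{if }J\Vdash\psi_p(b)\text{ then }J\Vdash\varphi_p(b).
\end{split}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\varphi$ be a sentence over $I$.
\begin{enumerate}\setlength\itemsep{0pt}
\item \emph{(Monotonicity)} If $I\Vdash\varphi$ and $p\colon J\to I$, then $J\Vdash\varphi_p$.
\item \emph{(Gluing)} If $I$ is the union of countably many sets $I_n$, each forcing
$\varphi$, then $I\Vdash\varphi$. We allow the empty union, so $\emptyset$ forces every
sentence over it.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are inductions on formulae in which the atomic cases, $\bot$ and $\wedge$ are
immediate. For Monotonicity, take preimages under $p$ in the case of $\vee$, and compose
with $p$ in the cases of $\rightarrow$, $\exists$ and $\forall$. For Gluing we argue as
follows.

\smallskip\noindent\textbf{Case} $\psi\vee\chi$: Choose $I_n=J_n\cup K_n$ with
$J_n\Vdash\psi$ and $K_n\Vdash\chi$. By induction, $\bigcup_nJ_n\Vdash\psi$ and
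$\bigcup_nK_n\Vdash\chi$.

\smallskip\noindent\textbf{Case} $\psi\rightarrow\chi$: Let $p\colon J\to I$ with
$J\Vdash\psi_p$. Each $p^{-1}[I_n]$ forces $\psi_p$ by Monotonicity, and so forces
$\chi_p$. By induction, $J\Vdash\chi_p$.

\smallskip\noindent\textbf{Case} $\forall x\,\psi(x)$: Given $p\colon J\to I$ and a name
$b$ over $J$, each $p^{-1}[I_n]$ forces $\psi_p(b)$. By induction, so does $J$.

\smallskip\noindent\textbf{Case} $\exists x\,\psi(x)$: By Monotonicity we may shrink the
$I_n$ to make them disjoint. Choose names $b_n$ over $I_n$ with $I_n\Vdash\psi(b_n)$. A
countable set of countable ordinals is bounded in $\omega_1$, so $b=\bigcup_nb_n$ is a
name over $I$. By induction, $I\Vdash\psi(b)$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Suppose that $\varphi$ is derivable from $\Gamma$ in intuitionistic logic with equality.
Under any assignment of names over $I$ to the variables, if $I$ forces every member of
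$\Gamma$ then $I\Vdash\varphi$.
\end{lemma}

\begin{proof}
Use induction on natural deductions, for all $I$ and all assignments at once. The rules
for $\wedge$ and $\exists$ are immediate from their clauses. To introduce $\rightarrow$ or
$\forall$, note that Monotonicity carries the open assumptions along any $p\colon J\to I$,
so the inductive hypothesis applies at $J$. To eliminate them, take $p$ to be the
identity. The rules of $\bot$-elimination and $\vee$-introduction hold because
$\emptyset$ forces everything and $I=I\cup\emptyset$. For $\vee$-elimination, write
$I=J\cup K$ as in the clause for $\vee$. By Monotonicity and the inductive hypothesis, both
$J$ and $K$ force the conclusion, so $I$ does by Gluing. Finally, $I\Vdash a=b$ says that
$a$ and $b$ are the same name, which gives the equality rules.
\end{proof}

\noindent For many formulae, forcing is just truth at every index. If $\varphi$ is a
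formula over $I$ and $i\in I$, let $\varphi[i]$ be the result of replacing each name $a$
by $a(i)$. Note that $\varphi_p[j]$ is $\varphi[p(j)]$.

\begin{lemma}\label{lem:point}
Let $\varphi$ be a sentence over $I$ in which every \emph{existential} quantifier is
bounded. Then $I\Vdash\varphi$ if and only if $\MM\models\varphi[i]$ for all $i\in I$.
\end{lemma}

\begin{proof}
We use induction on formulae. The atomic cases, $\bot$ and $\wedge$ are immediate. For
$\psi\vee\chi$, the forward direction is clear, and for the converse we cover $I$ by
$\{i\mid\MM\models\psi[i]\}$ and $\{i\mid\MM\models\chi[i]\}$. For $\rightarrow$ and
$\forall$, the forward direction follows by applying the forcing clause to the inclusions
$\{i\}\subseteq I$, since every element of $\MM$ is the value of a name over $\{i\}$. The
converse follows by applying the inductive hypothesis at $J$, for each $p\colon J\to I$.
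For $\exists x\in a\,\psi(x)$, in the forward direction evaluate the witnessing name at
$i$. Conversely, choose a witness $b(i)\in a(i)$ for each $i$. If $a$ maps into
$\VV_\alpha$ then so does $b$, so $b$ is a name and $I\Vdash b\in a\wedge\psi(b)$.
\end{proof}

\section{The Axioms}

\begin{theorem}\label{thm:axioms}
Every sentence provable in $\CZFP$ is forced.
\end{theorem}

\begin{proof}
By Soundness, it suffices to show that every $I$ forces each axiom, with arbitrary names
over $I$ as parameters. For an axiom which is an implication, it is then enough to check
that every condition forcing the hypothesis forces the conclusion.

\smallskip\noindent\textbf{Extensionality:} This is true in $\MM$ and has no existential
quantifiers, so Lemma \ref{lem:point} applies.

\smallskip\noindent\textbf{Empty Set, Pairing, Unions, Power Set, Strong Infinity and
$\Sigma_0$-Separation:} These have the form $\exists y\,\theta(\vec{a},y)$, where $\theta$
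is respectively
\begin{gather*}
\forall z\,\neg(z\in y),\qquad
\forall z\,(z\in y\leftrightarrow z=a_1\vee z=a_2),\qquad
\forall z\,(z\in y\leftrightarrow\exists u\in a_1\,(z\in u)),\\
\forall z\,(z\in y\leftrightarrow z\subseteq a_1),\qquad
\Ind(y)\wedge\forall z\,(\Ind(z)\rightarrow y\subseteq z),\qquad
\forall z\,(z\in y\leftrightarrow z\in a_1\wedge\psi(z,\vec{a})).
\end{gather*}
Here $\psi$ is $\Sigma_0$, as is the formula $\Ind(y)$ saying that $y$ is inductive. Take
an infinite $\alpha<\omega_1$ such that all the names $\vec{a}$ map into $\VV_\alpha$. In
each case the usual witness $b(i)$ for the parameters $\vec{a}(i)$ is a subset of
$\VV_\alpha$, and $\MM\models\theta(\vec{a}(i),b(i))$. So $b\colon I\to\VV_{\alpha+1}$ is a
name, and $I\Vdash\theta(\vec{a},b)$ by Lemma \ref{lem:point}.

\smallskip\noindent\textbf{Set Induction:} Suppose that
$I\Vdash\forall x\,(\forall y\in x\,\varphi(y)\rightarrow\varphi(x))$. We prove by
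induction on $\alpha<\omega_1$ that
\[
J\Vdash\varphi_p(a)\quad\text{for all }p\colon J\to I\text{ and all }a\colon J\to\VV_\alpha.
\]
Given $p$ and $a$, the countably many sets
$J_\beta=\{j\in J\mid a(j)\subseteq\VV_\beta\}$, for $\beta<\alpha$, cover $J$. If
$q\colon K\to J_\beta$ and $K\Vdash b\in aq$, then $b$ maps into $\VV_\beta$, so
$K\Vdash\varphi_{pq}(b)$ by the inductive hypothesis. Thus
$J_\beta\Vdash\forall y\in a\,\varphi_p(y)$, and our supposition gives
$J_\beta\Vdash\varphi_p(a)$. By Gluing, $J\Vdash\varphi_p(a)$. Every name maps into some
$\VV_\alpha$ with $\alpha<\omega_1$, so $I\Vdash\forall x\,\varphi(x)$.

\smallskip\noindent\textbf{Strong Collection:} Suppose that
$I\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$. Consider the condition
\[
J=\{\langle i,u\rangle\mid i\in I,\ u\in a(i)\},
\]
with the projections $p(i,u)=i$ and $e(i,u)=u$. Then $e$ is a name and $J\Vdash e\in ap$,
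so there is a name $c\colon J\to\VV_\beta$, with $\beta<\omega_1$, such that
$J\Vdash\varphi_p(e,c)$. Define the name $b\colon I\to\VV_{\beta+1}$ by
\[
b(i)=\{c(i,u)\mid u\in a(i)\}.
\]
Let $q\colon K\to I$. For any $r\colon K\to J$ with $pr=q$, the definitions and
Monotonicity give
\[
K\Vdash er\in aq\;\wedge\;cr\in bq\;\wedge\;\varphi_q(er,cr).
\]
If $K\Vdash d\in aq$, then $r(k)=\langle q(k),d(k)\rangle$ is such a map with $er=d$, so
$K\Vdash\exists y\in bq\,\varphi_q(d,y)$. If $K\Vdash d\in bq$, then the Axiom of Choice
provides such a map with $cr=d$, so $K\Vdash\exists x\in aq\,\varphi_q(x,d)$. By
\eqref{eq:all}, $I$ forces both halves of the conclusion with witness $b$.
\end{proof}

\section{Exponentiation in $\LL$}

From now on we identify each $u\in\MM$ with the constant name with value $u$, over any
condition. All names over $1$ are of this kind.

\begin{lemma}[$\VV=\LL$]\label{lem:L}
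If $I\Vdash a\in\LL$, then the range of $a$ is a countable subset of $\HH$. Conversely,
if $u\in\HH$ then $1\Vdash u\in\LL$.
\end{lemma}

\begin{proof}
Suppose that $I\Vdash a\in\LL$. By \eqref{eq:L}, there are names $r,s,t$ with
$I\Vdash\delta(r,s,t)\wedge a\in s$. By Lemma \ref{lem:point}, each $r(i)$ is an ordinal
and $a(i)\in s(i)=\LL_{r(i)}$. Since $r$ is a name, its values lie below some
$\gamma<\omega_1$. So the range of $a$ is contained in
$\bigcup_{\beta<\gamma}\LL_\beta$, a countable subset of $\HH$.

If $u\in\HH$, then \eqref{eq:L} is true of $u$ because $\VV=\LL$. Lemma \ref{lem:levy}
gives witnesses in $\HH\subseteq\MM$, and these are also witnesses for $1\Vdash u\in\LL$
by Lemma \ref{lem:point}.
\end{proof}

\begin{theorem}[$\VV=\LL$]\label{thm:H}
For every sentence $\varphi$ with parameters in $\HH$,
\[
1\Vdash\varphi^{\LL}\quad\text{if and only if}\quad\HH\models\varphi.
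\]
\end{theorem}

\begin{proof}
Every condition has a map to $1$, and every non-empty condition has a map from $1$. So,
by Lemma \ref{lem:basic}, for a sentence $\chi$ with constant parameters,
\begin{equation}\label{eq:const}
J\Vdash\chi\quad\text{iff}\quad J=\emptyset\text{ or }1\Vdash\chi.
\end{equation}
It follows that, for such sentences, forcing at $1$ obeys the classical truth tables for
$\bot,\wedge,\vee$ and $\rightarrow$. It also agrees with truth on atomic sentences. In an
induction on $\varphi$, this leaves the quantifiers.

By Lemma \ref{lem:L}, $1\Vdash u\in\LL$ exactly when $u\in\HH$. Hence $1$ forces
$\exists x\,(x\in\LL\wedge\psi^{\LL}(x))$ if and only if it forces $\psi^{\LL}(u)$ for some
$u\in\HH$. Likewise, if $1$ forces $\forall x\,(x\in\LL\rightarrow\psi^{\LL}(x))$, then it
forces $\psi^{\LL}(u)$ for every $u\in\HH$.

Conversely, suppose that $1\Vdash\psi^{\LL}(u)$ for every $u\in\HH$, and let
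$J\Vdash b\in\LL$. By Lemma \ref{lem:L}, $J$ is the union of countably many fibres
$b^{-1}[\{u\}]$ with $u\in\HH$. On such a fibre $b$ is the constant name $u$, so the fibre
forces $\psi^{\LL}(b)$ by \eqref{eq:const}. By Gluing, $J\Vdash\psi^{\LL}(b)$. Thus
$1\Vdash\forall x\,(x\in\LL\rightarrow\psi^{\LL}(x))$ by \eqref{eq:all}. The inductive
hypothesis for the sentences $\psi(u)$ now settles both quantifier cases.
\end{proof}

\begin{theorem}[Matthews and Rathjen]\label{thm:main}
$\CZFP\nvdash\Exp^{\LL}$. Consequently, $\CZFP\nvdash(\CZF)^{\LL}$.
\end{theorem}

\begin{proof}
Derivations are finite objects, so provability is absolute between $\VV$ and $\LL$. Since
$\LL$ satisfies $\mathrm{ZFC}+\VV=\LL$, we may assume that $\VV=\LL$. By Theorems
\ref{thm:axioms} and \ref{thm:H}, whenever $\CZFP\vdash\varphi^{\LL}$ we have
$\HH\models\varphi$. Now $\HH$ contains $\omega$ and all of the uncountably many functions
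from $\omega$ to $\omega$, while every element of $\HH$ is countable. So
$\HH\not\models\Exp$, which proves the first claim. As $\CZF\vdash\Exp$, some axiom of
$\CZF$ also fails in $\HH$, which proves the second.
\end{proof}

\section{The Ordinals of the Model}

One might suspect that Exponentiation fails in $\LL$ because of the ill-behaved ordinals
which intuitionistic logic permits, or because $\LL$ omits some ordinals. The model shows
that neither is needed.

\begin{cor}
$\CZFP+\neg\Exp^{\LL}$ is consistent with Excluded Middle for $\Sigma_0$-formulae together
with the statement that every ordinal is in $\LL$.
\end{cor}

\begin{proof}
Again we may assume that $\VV=\LL$. Theorem \ref{thm:H} shows that $\neg\Exp^{\LL}$ is
forced, and Lemma \ref{lem:point} does the same for $\Sigma_0$ Excluded Middle. If $I$
forces that $a$ is an ordinal, that is, a transitive set of transitive sets, then the
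values of $a$ are ordinals below some $\gamma<\omega_1$. Each of the countably many fibres
of $a$ forces $a\in\LL$, by Lemma \ref{lem:L} and \eqref{eq:const}, so $I$ does by Gluing.
Since $1\nVdash\bot$, Soundness gives consistency.
\end{proof}

\noindent We end with a comment on the background theory. Our proof of Theorem
\ref{thm:main} is a proof in $\mathrm{ZF}$, and it uses the set $\VV_{\omega_1}$ as
computed in $\LL$. Matthews and Rathjen remark that theirs needs only Power Kripke-Platek
set theory with the von Neumann hierarchy up to the Bachmann-Howard ordinal. We have made
no attempt to match this economy.

\begin{question}
Can $\omega_1$ be replaced by a recursive ordinal in an effective version of the
construction, so as to recover their background theory without an ordinal analysis?
\end{question}

\end{document}
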